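\documentclass[prd,aps,twocolumn,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\p{\partial}
\def\lm{{\ell m}}
\def\ph{\varphi}
\def\F{{\cal F}}
\def\cS{{\cal S}}
\def\cE{{\cal E}}
\def\cJ{{\cal J}}
\def\cR{{\cal R}}
\def\cI{{\cal I}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Waveforms as forces: An exactly self-consistent effective one body
dynamics for black-hole binaries on generic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In current effective-one-body (EOB) models the binary does not lose exactly the
energy and angular momentum that its waveform carries away. Albertini
{\it et al.} reduced this discrepancy for quasi-circular, spin-aligned binaries
by including next-to-quasi-circular amplitude corrections in four multipoles of
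the radiation reaction. Here we remove it. For any Hamiltonian and any
rotationally covariant set of modes on phase space, we give closed-form
equations of motion for which the balance laws of energy and angular momentum
hold exactly, at every instant and without Schott terms. The equations are
regular wherever the Hamiltonian and the modes are, and apply to eccentric,
unbound, plunging and precessing orbits. They are the only exactly balanced
equations in which the waveform acts back through a linear response. At first
order in the reaction they are equivalent to the multipolar reaction of
linearized gravity. For nonspinning quasi-circular inspirals we show that the
conventional EOB prescription violates a gauge-invariant relation of general
relativity at fourth post-Newtonian (4PN) order, however its amplitudes are
resummed or calibrated. The new equations satisfy this relation through 4.5PN
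order. All results are analytical: no calibration to numerical relativity and
no unfaithfulness computation is presented.
\end{abstract}

\maketitle

\section{Introduction}

Third generation detectors will need waveform models considerably more accurate
than those used so far~\cite{Purrer}. An effective-one-body (EOB)
model~\cite{BD} is specified by a Hamiltonian, a multipolar waveform and a
radiation reaction. In general relativity the last two are tied together by the
balance laws for energy and angular momentum. In the models they are prescribed
separately, and the balance laws hold only approximately.

Albertini {\it et al.}~\cite{Albertini} studied this issue by comparing the
radiation reaction of {\tt TEOBResumS} with numerical relativity (NR) fluxes.
They found that the next-to-quasi-circular (NQC) amplitude corrections of the
$\ell=m\le5$ modes should enter the force as well as the waveform. The resulting
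model is more self-consistent and agrees better with NR. They also pointed out a
remaining inconsistency: force and waveform use different Newtonian prefactors,
and using the prefactors of the force in both spoils the NQC determination for
some binaries with negative spins.

Later models are more faithful to NR, but keep the two prescriptions separate.
In {\tt SEOBNRv5HM}~\cite{Pompili} and {\tt SEOBNRv5iHM}~\cite{Foo} the torque
is the orbital frequency times a sum of squared quasi-circular amplitudes, and
the late waveform is corrected afterwards. For noncircular orbits the force is
obtained from Newtonian prefactors~\cite{Chiaramello}, or by solving the balance
laws order by order in the post-Newtonian (PN) expansion with an ansatz for the
Schott terms~\cite{BiniDamour}. The second method has reached 3PN
order~\cite{GamboaKhalil} and underlies the {\tt SEOBNRv6}
models~\cite{v6E,v6EP}. With precession one must also decide how much angular
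momentum is taken from the spins, and a missing torque of this kind was recently
identified in the averaged PN equations~\cite{Morras}. To our knowledge, no EOB
model satisfies the balance laws exactly with its own waveform.

In this paper we show that exact balance can be achieved for every Hamiltonian
and every waveform given on phase space. We collect the modes in a vector $u(z)$,
add to the Hamiltonian the coupling $\dot u(t)\cdot u(z)$, and require $\dot u$
to be the time derivative along the resulting motion. This condition is linear
and always has a unique solution.

The closest earlier work is Sch\"afer's 2.5PN reaction Hamiltonian in
Arnowitt-Deser-Misner (ADM) coordinates~\cite{Schafer}. It has this form, with
$u$ the Newtonian quadrupole waveform, and has been extended perturbatively to
3.5PN order and to leading spin effects~\cite{SJ,Wang}. The damping mechanism is
also classical. It is that of Lamb's oscillator attached to a string~\cite{Lamb},
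of Gilbert's equation for a magnet~\cite{Gilbert}, and of a Hamiltonian system
with a resistive port~\cite{vdS}. Symmetric brackets were used for gravitational
subsystems in Ref.~\cite{Kabel}. What is new here is the use of the complete
resummed waveform as the coupling, the resulting nonperturbative EOB equations,
and the properties proved below.

Section~\ref{sec:flux} recalls the fluxes and explains why the usual EOB
equations cannot be exactly balanced. The new equations are constructed in
Sec.~\ref{sec:new} and compared with known radiation reaction in
Sec.~\ref{sec:known}. Section~\ref{sec:contrast} contrasts them with the
conventional ones, and Sec.~\ref{sec:end} summarizes the results and their
limits. Two appendices contain the longer proofs.

We set $G=c=1$ and write $M=m_1+m_2$, $\mu=m_1m_2/M$ and $\nu=\mu/M$. Energies and
momenta are not rescaled by $\mu$, and the modes $h_\lm$ include the factor of
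the distance. A point of the center-of-mass phase space is
$z=({\bm x},{\bm p},{\bm S}_1,{\bm S}_2)$, with the usual Poisson brackets, and
$J_i$ is the total angular momentum. For planar orbits $z=(r,\ph,P,J)$, where $P$
and $J$ are conjugate to $r$ and $\ph$. Partial derivatives of the Hamiltonian
$H$ are denoted by subscripts.

\section{Fluxes and radiation reaction}
\label{sec:flux}

\subsection{Fluxes carried by the waveform}

Consider a finite set of modes $h_\lm$, with both signs of $m$. Let $u$ be the
real vector with components ${\rm Re}\,h_\lm/\sqrt{16\pi}$ and
${\rm Im}\,h_\lm/\sqrt{16\pi}$. Rotations act on $u$ through constant
antisymmetric generators $G_i$. In particular, $G_z$ multiplies $h_\lm$ by $-im$.
The fluxes at infinity~\cite{Thorne} are
\be
\label{eq:fluxes}
\Phi_E=|\dot u|^2,\qquad \Phi_{J_i}=\dot u\cdot G_iu .
\ee
In terms of the amplitudes $A_\lm$ and instantaneous frequencies $\omega_\lm$ of
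the modes, and with $\Phi_J\equiv\Phi_{J_z}$,
\begin{align}
\label{eq:PhiE}
\Phi_E&=\frac{1}{16\pi}\sum_\lm\left(\omega_\lm^2A_\lm^2+\dot A_\lm^2\right),\\
\label{eq:PhiJ}
\Phi_J&=\frac{1}{16\pi}\sum_\lm m\,\omega_\lm A_\lm^2 .
\end{align}
We will also use
\be
\cS\equiv|G_zu|^2=\frac{1}{16\pi}\sum_\lm m^2A_\lm^2 .
\ee

By a {\it model} we mean a pair of smooth functions $H(z)$ and $u(z)$, defined on
an open region of phase space, such that
\be
\label{eq:cov}
\{H,J_i\}=0,\qquad \{u,J_i\}=G_iu .
\ee
The second condition says that rotating the binary rotates the waveform. For
precessing binaries $u$ contains complete $\ell$ multiplets of inertial-frame
modes. For planar orbits only $i=z$ is required, and the condition reads
\be
\label{eq:modes}
h_\lm=A_\lm(r,P,J)\,e^{i\chi_\lm(r,P,J)}\,e^{-im\ph}.
\ee
The factorized modes of Ref.~\cite{DIN} have this form, with any Newtonian
prefactors and any NQC factors. Quantities such as the orbital frequency or
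$\ddot r$ that appear in them are understood as functions of $z$, computed from
brackets with $H$.

\subsection{Radiation reaction in current EOB models}

For planar orbits, EOB models use the equations
\begin{align}
\dot r&=H_P, & \dot\ph&=H_J\equiv\Omega,\nonumber\\
\dot P&=-H_r+\F_r, & \dot J&=\F_\ph .
\label{eq:conv}
\end{align}
Apart from horizon absorption, the quasi-circular models of
Refs.~\cite{Albertini,Pompili,Foo} take
\be
\label{eq:convF}
\F_\ph=-\zeta\,\Omega\,\cS,\qquad
\F_r=0\quad\text{or}\quad \F_r=\frac{P}{J}\F_\ph ,
\ee
where $\cS$ is summed over all the modes that enter the force. The factor $\zeta$
accounts for NQC factors and Newtonian prefactors that differ between force and
waveform. It is even in $P$ and equals one on circular orbits. We call
Eqs.~\eqref{eq:conv}--\eqref{eq:convF} the {\it conventional} dynamics.

\subsection{Comparing losses and fluxes}

Since $\omega_\lm=m\Omega-\dot\chi_\lm$, the conventional dynamics gives
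\be
\label{eq:residual}
\dot J+\Phi_J=(1-\zeta)\,\Omega\cS-\frac{1}{16\pi}\sum_\lm mA_\lm^2\dot\chi_\lm .
\ee
The improvement of Ref.~\cite{Albertini} reduces the first term. The second term
comes from the tail and NQC phases, and survives even if $\zeta=1$.

No other choice of finite forces in Eq.~\eqref{eq:conv} gives exact balance on
all orbits. Indeed, $\dot H=\dot r\F_r+\Omega\F_\ph$, so that $\dot H=-\Phi_E$
and $\dot J=-\Phi_J$ would imply $\Phi_E=\Omega\Phi_J$ at each turning point. The
Newtonian fluxes~\cite{IW} are
\begin{align}
\label{eq:NE}
\Phi_E&=\frac{8\mu^2M^2}{15r^4}\left(12v^2-11\dot r^2\right),\\
\Phi_J&=\frac{8\mu^2M\Omega}{5r}\left(2v^2-3\dot r^2+\frac{2M}{r}\right).
\end{align}
At $\dot r=0$, where $v=r\Omega$, they give
\be
\Phi_E-\Omega\Phi_J=\frac{16\mu^2Mv^2}{5r^3}\left(\frac Mr-v^2\right),
\ee
which is nonzero on an eccentric orbit. This is why a Schott energy is needed in
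Ref.~\cite{BiniDamour}. The obstruction disappears if the reaction is also
allowed to enter the equations for $\dot r$ and $\dot\ph$.

\section{Exact consistency between waveform and dynamics}
\label{sec:new}

\subsection{The equations of motion}

We define the {\it balanced} dynamics of a model $(H,u)$ by
\be
\label{eq:law}
\dot z=\{z,H\}+\sum_a\dot u_a\,\{z,u_a\},
\ee
where $\dot u=du(z(t))/dt$ is the total derivative along the solution. The
velocity $\dot z$ thus appears on both sides. To solve for it we introduce the
phase-space functions
\be
N_a\equiv\{u_a,H\},\qquad C_{ab}\equiv\{u_a,u_b\}.
\ee

\begin{theorem}
\label{th:main}
For every model $(H,u)$ the following hold.

(i) The matrix $1-C$ is invertible everywhere, and Eq.~\eqref{eq:law} is
equivalent to the smooth explicit system
\be
\label{eq:explicit}
\dot z=\{z,H\}+\sum_a\left[(1-C)^{-1}N\right]_a\{z,u_a\}.
\ee
Moreover, $\Phi_E\le|N|^2$.

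(ii) Along every solution and at every time,
\be
\label{eq:balance}
\dot H=-\Phi_E,\qquad \dot J_i=-\Phi_{J_i},
\ee
where the fluxes are those of the waveform $u(z(t))$.

(iii) The spin magnitudes are constant.

(iv) The waveforms generated by the model are unchanged if $H$ and $u$ are
composed with the same canonical transformation.
\end{theorem}

\begin{proof}
Consider first the equation
\be
\label{eq:lambda}
\dot z=\{z,H\}+\sum_a\lambda_a\{z,u_a\}
\ee
with an arbitrary vector $\lambda$. By the chain rule, any function $O(z)$ obeys
$\dot O=\{O,H\}+\sum_a\lambda_a\{O,u_a\}$. Taking $O=u$ gives
\be
\label{eq:udot}
\dot u=N+C\lambda .
\ee
The matrix $C$ is antisymmetric, so $\lambda\cdot C\lambda=0$ and
$\lambda\cdot N=\lambda\cdot\dot u$. Taking $O=H$ and $O=J_i$, and using
Eq.~\eqref{eq:cov}, we then find
\be
\label{eq:work}
\dot H=-\lambda\cdot\dot u,\qquad \dot J_i=-\lambda\cdot G_iu .
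\ee

Equation~\eqref{eq:law} is Eq.~\eqref{eq:lambda} with $\lambda=\dot u$. By
Eq.~\eqref{eq:udot}, this condition is equivalent to $(1-C)\lambda=N$.
Antisymmetry gives
\be
|(1-C)\lambda|^2=|\lambda|^2+|C\lambda|^2\ge|\lambda|^2 .
\ee
Hence $1-C$ is invertible, its inverse is smooth, and $|\dot u|\le|N|$. This
proves (i). Setting $\lambda=\dot u$ in Eq.~\eqref{eq:work} and comparing with
Eq.~\eqref{eq:fluxes} proves (ii). Statement (iii) holds because ${\bm S}_1^2$
and ${\bm S}_2^2$ have zero bracket with every function. Finally, a canonical
transformation preserves all the brackets in Eq.~\eqref{eq:law}. It therefore
maps solutions of the transformed model to solutions of the original one with the
same $u(t)$, which proves (iv).
\end{proof}

The proof involves no expansion in velocity, mass ratio, eccentricity or spin.
There is no division by $\dot r$, so turning points and circular orbits are
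regular. Nothing singular happens at the last stable orbit either. For precessing
binaries, Eq.~\eqref{eq:law} includes the reaction torques
$\sum_a\dot u_a\{{\bm S}_{1,2},u_a\}$ on the spins.

Two consequences concern the problems met in Ref.~\cite{Albertini}. First, the
Newtonian prefactors can be chosen solely to make the NQC determination work,
since the force inherits any choice. The NQC coefficients still have to be
determined, for instance by iteration, but balance is exact at each step.
Second, suppose a mode is matched to the NR amplitude and frequency at some time.
By Eq.~\eqref{eq:PhiJ}, its contribution to the torque at that time is exactly
the NR one. With Eq.~\eqref{eq:convF} it is off by the factor $m\Omega/\omega_\lm$
even when the amplitudes agree.

\subsection{Closed form for planar orbits}

It is not necessary to invert a matrix as large as the number of modes. Define
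\be
g_{\alpha\beta}\equiv\p_\alpha u\cdot\p_\beta u
=\frac{1}{16\pi}\sum_\lm{\rm Re}\left(\p_\alpha h_\lm^*\,\p_\beta h_\lm\right),
\ee
where Greek indices run over $(r,\ph,P,J)$. Equation~\eqref{eq:law} becomes
\begin{align}
\dot r&=H_P+g_{P\beta}\dot z^\beta, & \dot\ph&=H_J+g_{J\beta}\dot z^\beta,\nonumber\\
\dot P&=-H_r-g_{r\beta}\dot z^\beta, & \dot J&=-g_{\ph\beta}\dot z^\beta .
\label{eq:planar}
\end{align}
Since $g_{\ph\ph}=\cS$, the conventional dynamics with $\zeta=1$ and $\F_r=0$
keeps just one of the ten components of $g$.

Let $\Pi^{\alpha\beta}=\{z^\alpha,z^\beta\}$, $K=\Pi g$ and $X_H=\{z,H\}$, so that
Eq.~\eqref{eq:planar} reads $(1-K)\dot z=X_H$. If $D$ is the Jacobian matrix of
$u$, then $K=\Pi D^TD$ and $C=D\Pi D^T$. It follows that
$\det(1-sK)=\det(1-sC)$, which is even in $s$. Since $\det\Pi=1$, the
Cayley-Hamilton theorem gives $K^4+\sigma K^2+\det g=0$, where
\be
\sigma\equiv-\tfrac12{\rm tr}\,K^2=\tfrac12\sum_{a,b}C_{ab}^2\ge0 .
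\ee
Therefore $(1-K^2)(1+\sigma+K^2)=1+\sigma+\det g$, and
\be
\label{eq:closed}
\dot z=\frac{(1+K)\,(1+\sigma+K^2)}{1+\sigma+\det g}\,X_H .
\ee
The denominator is at least one, because $g$ is positive semidefinite. The only
new inputs are the first derivatives of the modes with respect to $r$, $P$ and
$J$.

A horizon torque $\tau$ can be added to the right-hand side of the equation for
$\dot J$. In Eq.~\eqref{eq:closed} this just adds $\tau$ to the $J$ component of
$X_H$. The equations are then $\dot z=\Pi\,(dH+g\dot z-\tau\,d\ph)$. Contracting
with the covector in parentheses gives $\dot H=-\Phi_E+\tau\dot\ph$, while
$\dot J=-\Phi_J+\tau$. The losses to infinity thus remain exact.

\subsection{Uniqueness}

Equation~\eqref{eq:lambda} describes a general reaction that couples to the binary
through its modes. Suppose that $\lambda(t)$ is a linear functional of the history
of $u$, independent of the source. It may contain any number of time derivatives,
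hereditary integrals, and mixing between modes. By Eq.~\eqref{eq:work}, exact
balance amounts to
\be
\label{eq:demand}
\lambda\cdot\dot u=|\dot u|^2,\qquad \lambda\cdot G_iu=\dot u\cdot G_iu .
\ee

\begin{proposition}
Assume that no nonzero mode vector is annihilated by all the $G_i$ under
consideration. If a linear functional $\lambda$ satisfies Eq.~\eqref{eq:demand}
for all smooth histories of compact support, then $\lambda=\dot u$.
\end{proposition}

The assumption holds for complete multiplets with $\ell\ge2$. For planar orbits it
holds if the $m=0$ modes are omitted, as in Ref.~\cite{Albertini}.

\begin{proof}
Fix $t$ and put $\rho[u]=\lambda(t)-\dot u(t)$. The first condition is
$\dot u(t)\cdot\rho[u]=0$. Applying it to $u+w$ gives
$\dot u(t)\cdot\rho[w]+\dot w(t)\cdot\rho[u]=0$. Since $\dot u(t)$ is arbitrary,
$\rho[w]=0$ whenever $\dot w(t)=0$. Hence $\rho[u]=Q\dot u(t)$ for some matrix
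$Q$. The second condition is now $Q\dot u(t)\cdot G_iu(t)=0$, with $u(t)$ and
$\dot u(t)$ arbitrary. Thus $G_iQ=0$ for all $i$, and $Q=0$ by assumption.
\end{proof}

\section{Agreement with known radiation reaction}
\label{sec:known}

Exact balance does not by itself guarantee that the other orbital elements evolve
correctly. We now check this at first order in the reaction, where $\dot u$ can
be replaced by $N$ in Eq.~\eqref{eq:law}.

\subsection{Multipolar reaction}

Write $X_f=\{z,f\}$, and let $f^{(k)}$ be the $k$-fold bracket of $f$ with $H$. Let
$I_A(z)$ be the components of the mass and current multipole moments, with $\ell$
the order of $I_A$. In linearized gravity the flux is
$\sum_Ac_A(I_A^{(\ell+1)})^2$ with positive constants $c_A$, and
$u_A=\sqrt{c_A}\,I_A^{(\ell)}$ up to a constant isometry~\cite{Thorne}. The
Burke-Thorne reaction and its multipolar extension~\cite{Burke,BHK} add to $X_H$
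the vector field
\be
Y_{\rm mult}=\sum_A(-1)^\ell c_A\,I_A^{(2\ell+1)}X_{I_A}.
\ee
At first order, Eq.~\eqref{eq:law} adds instead
\be
Y_{\rm bal}=\sum_Ac_A\,I_A^{(\ell+1)}X_{I_A^{(\ell)}}.
\ee

\begin{proposition}
\label{pr:equiv}
At first order in the $c_A$, the change of variables $z'=z+W(z)$, with
\be
\label{eq:W}
W=\sum_Ac_A\sum_{k=0}^{\ell-1}(-1)^{\ell-1-k}\,I_A^{(2\ell-k)}X_{I_A^{(k)}},
\ee
maps $X_H+Y_{\rm mult}$ to $X_H+Y_{\rm bal}$. This holds for any $H$ and any
$I_A$, including spin-dependent ones.
\end{proposition}

\begin{proof}
At first order, the change of variables adds the commutator $[X_H,W]$ to the
vector field. The Jacobi identity gives $[X_H,X_f]=X_{f^{(1)}}$. For a single
moment $I$, put $Y_k=I^{(2\ell+1-k)}X_{I^{(k)}}$. Then
\be
\left[X_H,\,I^{(2\ell-k)}X_{I^{(k)}}\right]=Y_k+Y_{k+1}.
\ee
The alternating sum in Eq.~\eqref{eq:W} telescopes to $Y_\ell-(-1)^\ell Y_0$.
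Summing over $A$ gives $[X_H,W]=Y_{\rm bal}-Y_{\rm mult}$.
\end{proof}

The Schott terms have therefore been absorbed in the phase-space variables. For the
mass quadrupole, $c=1/5$ and
\be
H(z')-H(z)=\tfrac15\left(I_{ij}^{(1)}I_{ij}^{(4)}-I_{ij}^{(2)}I_{ij}^{(3)}\right),
\ee
which is the Schott energy of the Burke-Thorne force. Appendix~\ref{app:ADM}
verifies directly that Eq.~\eqref{eq:law} gives the known 2.5PN acceleration in
ADM coordinates.

\subsection{Secular evolution of the actions}

Suppose that $H$ is integrable, with actions $\cI_j$, angles $\theta_j$ and
frequencies $\Omega_j$. Expand $u=\sum_{\bm k}u_{\bm k}e^{i{\bm k}\cdot{\bm\theta}}$.
The harmonic ${\bm k}$ has frequency $\omega_{\bm k}={\bm k}\cdot{\bm\Omega}$ and
carries the energy flux $\Phi_{\bm k}=\omega_{\bm k}^2|u_{\bm k}|^2$. At first
order, Eq.~\eqref{eq:law} gives $\dot\cI_j=-N\cdot\p u/\p\theta_j$. Averaging over
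the angles with Parseval's identity, we obtain
\be
\langle\dot\cI_j\rangle=-\sum_{\bm k}k_j\,\omega_{\bm k}|u_{\bm k}|^2
=-\sum_{\omega_{\bm k}\neq0}\frac{k_j}{\omega_{\bm k}}\,\Phi_{\bm k}.
\ee
For nonresonant Kerr orbits this is the contribution from infinity to the
flux-balance formulas of Isoyama {\it et al.}~\cite{Isoyama}. The radial and polar
actions, and with them the Carter constant, therefore evolve correctly to the
extent that the modes are correct.

\section{Contrasting the balanced and the conventional dynamics}
\label{sec:contrast}

\subsection{A gauge-invariant relation at 4PN order}

One might suspect that the residual~\eqref{eq:residual} is a gauge effect. We now
show that it affects the waveform. In this subsection and the next we set $M=1$,
consider nonspinning binaries, and omit horizon absorption and the $m=0$ modes. We
define
\be
\omega\equiv\omega_{22}/2,\qquad x\equiv\omega^{2/3}.
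\ee
Expansions are formal PN series, and $O(x^n)$ allows for powers of $\ln x$.

We take $H$ even in $P$, and $h_{\ell,-m}=(-1)^\ell h_\lm^*$. The stable circular
orbits of $H$ have radius $r_c(J)$, energy $E_c(J)$ and frequency
$\Omega_c=dE_c/dJ$. Their energy and angular momentum as functions of frequency
are denoted by $\cE(\Omega)$ and $\cJ(\Omega)$, so that $\cE'=\Omega\cJ'$. We make
three assumptions, all satisfied by the factorized EOB modes.
\begin{enumerate}
\item[(a)] $H$ and the modes have PN expansions that can be differentiated term by
term. The Hamiltonian and the circular-orbit flux have the correct Newtonian limit.
\item[(b)] The modes other than $(2,\pm2)$ contribute a fraction $O(x)$ of $\cS$.
On circular orbits, $\chi_\lm={\rm const}+O(x^{3/2})$.
\item[(c)] On circular orbits, the $(2,2)$ mode has the tail phase
\be
\label{eq:tail}
\chi_{22}={\rm const}+4\Omega\Lambda+O(x^{5/2}),\quad
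\Lambda\equiv\ln\frac{\Omega}{\Omega_0}.
\ee
\end{enumerate}
For the modes of Ref.~\cite{DIN}, the tail factor contributes
$4\Omega[\ln(4\Omega r_0)+\gamma_E-3/2]$ to $\chi_{22}$ and the residual phase
contributes $7\Omega/3$. Hence $\Omega_0=e^{11/12-\gamma_E}/(4r_0)$, where $r_0$ is
the length scale in the tail factor.

Consider the ratio
\be
\label{eq:R}
\cR\equiv-\frac{1}{\Phi_E}\frac{d\,\cE(\omega)}{dt}.
\ee
Once the gauge-invariant function $\cE$ is fixed, $\cR$ is computed from the
waveform alone. In general relativity, the energy that enters the balance law
equals $\cE(\omega)$ through 4.5PN order, where $\cE$ is the 4PN conservative energy
and $\omega$ is the {\it waveform} frequency defined above. This was postulated in
Ref.~\cite{BFHLT} and derived by Trestini~\cite{Trestini}, who computed the
hereditary 4PN Schott term responsible for it. Thus $\cR_{\rm GR}=1+O(x^5)$.

\begin{theorem}
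\label{th:PN}
Under assumptions (a)--(c), the quasi-circular inspirals of the balanced and of the
conventional dynamics satisfy
\begin{align}
\label{eq:Rbal}
\cR_{\rm bal}&=1+O(x^5),\\
\label{eq:Rconv}
\cR_{\rm conv}&=1-\frac{64}{5}\,\nu x^4\,(4\Lambda+7)+O(x^5).
\end{align}
\end{theorem}

\begin{proof}
We first construct the inspirals. Let $\kappa$ be a constant of order $x$. Measure
$r$, $P$, $J$ and $t$ in units of $\kappa^{-1}$, $\nu\kappa^{1/2}$,
$\nu\kappa^{-1/2}$ and $\kappa^{-3/2}$, and both $H-1$ and $u$ in units of
$\nu\kappa$. The reaction terms then acquire the factor $\epsilon=\nu\kappa^{5/2}$.
The quasi-circular inspiral is the formal solution
\be
r=r_c(J)+r_1(J)+\dots,\qquad P=P_1(J)+\dots,
\ee
where the index counts powers of $\epsilon$. On circular orbits
$H_r=H_P=H_{rP}=0$, while $H_{rr}$ and $H_{PP}$ are positive. The equations for
$\dot P$ and $\dot r$ therefore determine each order in turn. For
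Eq.~\eqref{eq:planar},
\be
\label{eq:r1}
r_1=-\frac{\Omega_c\,g_{r\ph}}{H_{rr}},\qquad
P_1=-\frac{\Omega_c\left(\cS\,r_c'+g_{P\ph}\right)}{H_{PP}} .
\ee
For the conventional dynamics $\dot P$ and $\F_r$ are of second order, so $r_1=0$.
In both cases $\dot x/x=O(x^4)$, and terms of relative order $\epsilon^2$ are
$O(x^5)$.

Next we estimate the fluxes, for either dynamics. The phases $\chi_\lm$ differ from
their circular values by $O(x^{5/2})$. By (b),
\be
\frac{\omega_\lm}{m}-\omega=\frac{\dot\chi_{22}}{2}-\frac{\dot\chi_\lm}{m}
=\omega\,O(x^4).
\ee
This difference vanishes for the $(2,\pm2)$ modes, and the other modes have weight
$O(x)$. Furthermore, $\dot A_\lm=\omega A_{22}\,O(x^{5/2})$.
Equations~\eqref{eq:PhiE} and~\eqref{eq:PhiJ} then give
\be
\label{eq:fluxPN}
\Phi_E=\omega^2\cS\,[1+O(x^5)],\qquad \Phi_J=\omega\cS\,[1+O(x^5)].
\ee

Consider now the balanced dynamics. Since $H_r=H_P=0$ on circular orbits, the
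binding energy along the inspiral is
\be
\label{eq:Hc}
H-1=[E_c(J)-1]\,[1+O(x^5)].
\ee
Its derivative is $dH/dJ=\Omega_c(J)[1+O(x^5)]$. On the other hand,
Theorem~\ref{th:main} and Eq.~\eqref{eq:fluxPN} give
$dH/dJ=\Phi_E/\Phi_J=\omega[1+O(x^5)]$. Hence
\be
\label{eq:omega}
\omega=\Omega_c(J)\,[1+O(x^5)].
\ee
We may thus replace $E_c(J)$ by $\cE(\omega)$ in Eq.~\eqref{eq:Hc}. Together with
$\dot H=-\Phi_E$, this proves Eq.~\eqref{eq:Rbal}.

For the conventional dynamics, $r_1=0$ and parity in $P$ imply $\zeta=1$ and
$J=\cJ(\Omega)$, up to relative errors $O(x^5)$. Write $\omega=\Omega(1-\eta)$,
where $\eta=\dot\chi_{22}/(2\Omega)$. By (a),
$\dot\Omega=\frac{96}{5}\nu\Omega^{11/3}[1+O(x)]$, and (c) then gives
\be
\label{eq:eta}
\eta=\frac{192}{5}\,\nu\,\Omega^{8/3}(\Lambda+1)+O(x^5).
\ee
Up to relative errors $O(x^5)$, Eqs.~\eqref{eq:convF} and~\eqref{eq:fluxPN} give
$\Phi_E=-\omega^2\cJ'(\Omega)\dot\Omega/\Omega$. We also have
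$d\cE(\omega)/dt=\omega\cJ'(\omega)\dot\omega$ and
$\cJ'\propto\Omega^{-4/3}[1+O(x)]$. Therefore
\begin{align}
\cR_{\rm conv}&=\frac{\Omega}{\omega}\,\frac{\cJ'(\omega)}{\cJ'(\Omega)}\,
\frac{d\omega}{d\Omega}+O(x^5)\nonumber\\
&=1+\frac43\eta-\Omega\frac{d\eta}{d\Omega}+O(x^5).
\end{align}
Inserting $\Omega\,d\eta/d\Omega=\frac83\eta+\frac{192}{5}\nu x^4+O(x^5)$ and
Eq.~\eqref{eq:eta} proves Eq.~\eqref{eq:Rconv}.
\end{proof}

The frequency shift~\eqref{eq:eta} is known from Ref.~\cite{BFHLT}, and it has been
noted that EOB amplitudes neglect it~\cite{Cipriani}. Theorem~\ref{th:PN} shows that
changing the amplitudes cannot cure the problem. Equation~\eqref{eq:Rconv} is
independent of all PN and NQC corrections to them, and its logarithmic term,
$-\frac{384}{5}\nu x^4\ln x$, is independent of $r_0$. A conventional model with the
correct 4PN conservative energy and the phase~\eqref{eq:tail} thus cannot have both
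the correct flux and the correct chirp at 4PN order.

\subsection{Waveform phase}

Assume in addition that $\p_r\chi_\lm=0$ and $\p_PA_\lm=0$ on circular orbits. This
holds if the amplitudes are even in $P$, the NQC phases are odd in $P$, and the
remaining phases are written as functions of $H$ and $J$. Then, on circular orbits,
\be
g_{r\ph}=-\frac{1}{16\pi}\sum_\lm mA_\lm^2\,\p_r\chi_\lm=0 .
\ee
By Eq.~\eqref{eq:r1}, $r_1=0$, so $\cS$ equals its circular value $\cS_c$ up to a
relative error $O(x^5)$. Let $F(\Omega)=\Omega^2\cS_c$ be the circular-orbit flux of
the model. Equations~\eqref{eq:Rbal}, \eqref{eq:fluxPN} and~\eqref{eq:omega} give
\be
\label{eq:chirp}
\dot\omega=-\frac{F(\omega)}{\cE'(\omega)}\,[1+O(x^5)].
\ee
If $\cE$ is the 4PN energy and $F$ is the 4.5PN flux of Ref.~\cite{BFHLT}, this is the
4.5PN chirp of general relativity. No Schott term has to be supplied.

With the same $H$ and $u$, the conventional dynamics obeys Eq.~\eqref{eq:chirp} with
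$\Omega$ in place of $\omega$. Its waveform phase is $\phi_{22}=2\ph-\chi_{22}$. After
aligning the two inspirals in time and phase, we obtain
\be
\label{eq:dephasing}
\phi_{22}^{\rm conv}-\phi_{22}^{\rm bal}=-4\Omega\ln\frac{\Omega}{\Omega_0}+O(x^{5/2}).
\ee
The leading term does not depend on the mass ratio. Small further shifts in phase and
time add $a+b\,\Omega$ to it. On $0<\Omega\le\Omega_1$, the convex function
$4\Omega\ln\Omega$ lies at most $4\Omega_1/e$ below its chord, so the best uniform
linear fit leaves $2\Omega_1/e$. For $\Omega_1=6^{-3/2}$ this is $0.05$~rad. This is a
leading-order estimate, and NR calibration can absorb part of the effect over a finite
band.

Theorem~\ref{th:main}(iv) explains the difference. Multiplying every mode by
$e^{im\psi(J)}$ amounts to the canonical transformation $\ph\to\ph-\psi(J)$, which
preserves $H$. The balanced waveform is unchanged, whereas the conventional one is
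multiplied by this factor. The logarithm in the tail phase is a rotation of this type.
It could be removed from a conventional model by hand. The balanced dynamics is
insensitive to all such rotations, at any order.

\subsection{Plunge, merger and ringdown}

Exact balance also fixes the phasing in the nonadiabatic regime. Take any nonprecessing
waveform with $\Phi_J>0$, and define its energy curve $E(J)$ by integrating the fluxes,
as in Ref.~\cite{DNPR}. Choose any smooth angle $\ph(t)$ and write $u=e^{\ph G_z}a(J)$.
With a prime now denoting $d/dJ$, put
\be
B=a'\cdot G_za,\qquad \Delta=\cS\,|a'|^2-B^2\ge0 .
\ee
From $\dot u=e^{\ph G_z}(\dot\ph\,G_za+\dot J\,a')$ we find
\be
\Phi_J=\cS\dot\ph+B\dot J,\qquad \cS\,\Phi_E=\Phi_J^2+\Delta\,\dot J^2 .
\ee
The second relation separates the rigid rotation of the waveform from its change of
shape, as in Boyle's corotating frame~\cite{Boyle}. Using $\dot J=-\Phi_J$ and
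$E'=\Phi_E/\Phi_J$, we obtain the exact equations
\be
\label{eq:phasing}
\dot J=-\frac{\cS\,E'}{1+\Delta},\qquad \dot\ph=\frac{(1+B)\,E'}{1+\Delta}.
\ee
They solve $\dot J=-\cS\dot\ph-B\dot J$ and $\dot\ph=E'+B\dot\ph+|a'|^2\dot J$, which is
Eq.~\eqref{eq:law} on the phase space $(\ph,J)$ with $H=E(J)$.

The energy curve, the amplitudes and the relative phases of the modes, as functions of
$J$, thus determine the waveform up to a time shift and a rotation. The entire correction
to the adiabatic torque $-\cS E'$ is the factor $1/(1+\Delta)$. If only the $(2,\pm2)$
modes are kept, $\Delta=\cS'^2/16$. For a single quasi-normal mode,
$h_{22}\propto e^{-i\omega_{22}t-\gamma t}$, this gives $\Delta=\gamma^2/\omega_{22}^2$.

In particular, an NR waveform with $\Phi_J>0$ solves an equation of the
form~\eqref{eq:law} through merger and ringdown. Appendix~\ref{app:real} proves the
corresponding statement for a prescribed Hamiltonian on the full planar phase space.

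\section{Conclusions}
\label{sec:end}

The self-consistency between waveform and dynamics that Ref.~\cite{Albertini} improved
can be made exact. We have obtained the following results.
\begin{enumerate}
\item[(i)] For any model $(H,u)$, Eq.~\eqref{eq:explicit} is a regular dynamics that
loses exactly the energy and angular momentum carried by its waveform. It covers all
modes, with their amplitude and phase corrections, on generic orbits. For planar orbits
it reduces to Eq.~\eqref{eq:closed}.
\item[(ii)] It is the only exactly balanced dynamics of the form~\eqref{eq:lambda} with
a source-independent linear response.
\item[(iii)] At first order in the reaction it is equivalent to the multipolar reaction
of linearized gravity, and it gives the flux-balance formulas for all the actions.
\item[(iv)] For nonspinning quasi-circular inspirals it satisfies the relation $\cR=1$ of
general relativity through 4.5PN order. The conventional dynamics violates this relation
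at 4PN order, by the amount in Eq.~\eqref{eq:Rconv}.
\end{enumerate}

The improvement established here concerns self-consistency and PN accuracy. We have not
implemented or calibrated the equations, and we do not claim a lower EOB/NR
unfaithfulness than that of Refs.~\cite{Albertini,Foo}. Such a comparison requires a new
determination of the NR-informed parameters, such as $a_6^c$ and $c_3$. The accuracy of
the balanced dynamics is limited by that of its inputs. In particular, eccentric orbits
need modes that are accurate away from circular orbits, with hereditary effects written
as functions on phase space. We have neglected recoil, and we have not shown agreement
with general relativity at second order in the reaction, which starts at 5PN order.
Finally, Theorem~\ref{th:main} holds as long as the waveform is given by $u(z)$, so it
does not constrain a ringdown attached afterwards.

\appendix

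\section{The 2.5PN limit}
\label{app:ADM}

Take the Newtonian Hamiltonian and $u=I^{(2)}_{ij}/\sqrt5$, with
$I_{ij}=\mu x^{\langle i}x^{j\rangle}$. Put ${\bm n}={\bm x}/r$, ${\bm w}={\bm p}/\mu$ and
$w_n={\bm n}\cdot{\bm w}$. Then
\begin{align}
I^{(2)}_{ij}&=2\mu\left(w^{\langle i}w^{j\rangle}-\frac Mr\,n^{\langle i}n^{j\rangle}\right),\\
I^{(3)}_{ij}&=\frac{2\mu M}{r^2}\left(3w_n\,n^{\langle i}n^{j\rangle}
-4\,n^{\langle i}w^{j\rangle}\right),
\end{align}
and $\frac15I^{(3)}_{ij}I^{(3)}_{ij}$ reproduces Eq.~\eqref{eq:NE}. At first order,
Eq.~\eqref{eq:law} gives
\begin{align}
\dot{\bm x}&={\bm w}+\frac{8\mu M}{5r^2}\left[(3w_n^2-2w^2)\,{\bm n}-\frac53w_n{\bm w}\right],\\
\dot{\bm w}&=-\frac{M}{r^2}{\bm n}+\frac{8\mu M^2}{5r^4}\left[\frac73w_n{\bm n}-2{\bm w}\right].
\end{align}
We differentiate the first equation and use the Newtonian motion in the small terms,
where ${\bm w}$ may be replaced by ${\bm v}=\dot{\bm x}$. The two derivatives needed are
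\begin{align}
r^3\frac{d}{dt}\frac{(3\dot r^2-2v^2)\,{\bm n}}{r^2}
&=\left(12v^2-15\dot r^2-\frac{2M}{r}\right)\dot r\,{\bm n}\nonumber\\
&\quad+(3\dot r^2-2v^2)\,{\bm v},\\
r^3\frac{d}{dt}\frac{\dot r\,{\bm v}}{r^2}
&=\left(v^2-3\dot r^2-\frac Mr\right){\bm v}-\frac Mr\dot r\,{\bm n}.
\end{align}
The reactive acceleration is therefore
\begin{align}
{\bm a}_{\rm RR}=\frac{8\mu M}{5r^3}\bigg[&\left(12v^2+\frac{2M}{r}-15\dot r^2\right)\dot r\,{\bm n}\nonumber\\
&-\left(\frac{11}{3}v^2+\frac{M}{3r}-8\dot r^2\right){\bm v}\bigg].
\end{align}
In the general 2.5PN acceleration of Iyer and Will~\cite{IW}, the two parentheses are
\begin{gather*}
3(1+\beta)v^2+\tfrac13(23+6\alpha-9\beta)\frac Mr-5\beta\dot r^2,\\
(2+\alpha)v^2+(2-\alpha)\frac Mr-3(1+\alpha)\dot r^2 .
\end{gather*}
All six coefficients agree for $\alpha=5/3$ and $\beta=3$, which are the values of the ADM
gauge.

\section{Reproducing a prescribed waveform}
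\label{app:real}

We show that Eq.~\eqref{eq:law} places no restriction on a waveform and a trajectory other
than the balance laws.

\begin{proposition}
Fix a planar Hamiltonian $H(r,P,J)$. On a compact time interval, let $u(t)$ be a smooth
waveform with $\dot u\neq0$. Let $z(t)$ be a smooth curve along which $\dot H=-\Phi_E$ and
$\dot J=-\Phi_J$. Then there is a model $(H,U)$ such that $U(z(t))=u(t)$ and $z(t)$ solves
its balanced dynamics.
\end{proposition}

\begin{proof}
Write $z=(y,\ph)$ with $y=(r,P,J)$. Since $\dot H<0$, the curve $y(t)$ is an embedded arc,
and smooth functions on it extend smoothly to all $y$. Extend $e^{-\ph(t)G_z}u(t)$ to a
function $a(y)$, and set $U_0=e^{\ph G_z}a(y)$. Then $U_0$ satisfies Eq.~\eqref{eq:cov} and
equals $u(t)$ on the curve. In the same way, construct a covariant function $V(z)$ that
equals $\dot u/|\dot u|^2$ on the curve.

Define a covector $f(t)$ along the curve by $\dot z=\Pi(dH+f)$. Antisymmetry of $\Pi$ gives
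$f(\dot z)=-\dot H=\Phi_E$, and the $J$ component gives $f_\ph=-\dot J=\Phi_J$. By
Eq.~\eqref{eq:fluxes}, the covector $b=f-\dot u\cdot dU_0$ annihilates both $\dot z$ and
$\p_\ph$. It is therefore a covector in $y$ space that vanishes on the tangent to the arc.

Choose tubular coordinates $(t,\xi_1,\xi_2)$ in which the arc is $\xi_1=\xi_2=0$. Then
$b=b_1(t)d\xi_1+b_2(t)d\xi_2$. Let $s(y)$ be $b_1\xi_1+b_2\xi_2$, extended smoothly past the
endpoints and multiplied by a cutoff equal to one near the arc. On the arc, $s=0$ and
$ds=b$.

The function $U=U_0+sV$ satisfies Eq.~\eqref{eq:cov} and equals $u(t)$ on the curve. There
it also obeys $\dot u\cdot dU=\dot u\cdot dU_0+b=f$. Hence $\dot z=\Pi(dH+\dot u\cdot dU)$,
which is Eq.~\eqref{eq:law}.
\end{proof}

\end{document}
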